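\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Disjointness for the radial masa in crossed products\\ and in larger group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\ip[2]{\left\langle #1,#2\right\rangle}
\newcommand\Fev{F_{\mathrm{ev}}}
\newcommand\eps{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn*}{Definition}
\newtheorem*{que*}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Let $\mathbb F_N$ be a proximal subgroup of a group $\Gamma$. We prove that in every trace-preserving crossed product by $\Gamma$, an amenable subalgebra which meets the radial masa of $\mathbb F_N$ diffusely must commute with the square of the Laplacian. This covers all actions of $\mathbb F_N$ itself, and all Zariski dense free subgroups of finite rank in $SL_d(\mathbb Z)$.
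\end{abstract}

\section*{Introduction}
Every amenable subalgebra of a finite von Neumann algebra lies in a maximal amenable one, but it is rarely possible to identify that algebra. The first explicit example was found by Popa \cite{Po}, in answer to a question of Kadison: the masa generated by one free generator is maximal amenable in the free group factor. Houdayer \cite{Ho} showed that this masa even contains every amenable subalgebra which meets it diffusely.

Fix $2\leq N<\infty$, write $F=\mathbb F_N$, and let $\omega_1=\sum_{|g|=1}u_g$ be the Laplacian. By Pytlik \cite{Py}, $C=\{\omega_1\}''$ is a masa in $L(F)$, known as the \textit{radial masa}. Its maximal amenability is due to Cameron, Fang, Ravichandran and White \cite{CFRW}. Wen \cite{We} then proved the disjointness theorem: an amenable subalgebra $Q\subset L(F)$ with $Q\cap C$ diffuse is contained in $C$.

Inside $L(F)$, this theorem has since been superseded in two ways. The Peterson--Thom conjecture \cite{PT}, that all diffuse amenable subalgebras of $L(F)$ have unique maximal amenable extensions, now follows from the work of Hayes \cite{Ha}, Belinschi--Capitaine \cite{BeC} and Bordenave--Collins \cite{BoC}. More recently, Shlyakhtenko \cite{Sh} proved that $C$ is freely complemented in $L(F)$. Neither result says anything about amenable subalgebras of a larger algebra.

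\begin{que*}
Let $F$ be a subgroup of a countable group $\Gamma$, let $\Gamma\curvearrowright(P,\tau)$ be a trace-preserving action, and put $M=P\rtimes\Gamma$. Which amenable subalgebras of $M$ meet $C$ diffusely?
\end{que*}

Uniqueness of maximal amenable extensions often fails in $M$, for example when $P$ is diffuse and amenable, or when $\Gamma=SL_3(\mathbb Z)$. Free complementation in $L(F)$ does not help either: if $P\neq\mathbb C$ is amenable, the generator masa is properly contained in the amenable algebra $P\rtimes\mathbb Z$. There are maximal amenability and absorption theorems in such larger algebras for subalgebras that come from subgroups or from amalgamated free product decompositions; see \cite{BC,BH,ACFI}.

We answer the question for arbitrary $P$, under the following condition on $F<\Gamma$. It is a variant of Furstenberg's mean proximality \cite{Fu}. Let $S_n\subset F$ be the set of reduced words of length $n$.

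\begin{defn*}
We say that $F$ is proximal in $\Gamma$ if $\Gamma$ acts by uniformly continuous maps on a non-empty bounded complete metric space $(Y,d)$, in such a way that $F$ has no fixed point and
\[\kappa_n:=\sup_{y,y'\in Y}\frac1{|S_n|}\sum_{w\in S_n}d(wy,wy')\longrightarrow0.\]
\end{defn*}

This holds if $\Gamma=F$. It also holds if $\Gamma$ acts on a hyperbolic space on which $F$ is non-elementary, or if $\Gamma<SL_d(\mathbb R)$ and $F$ is Zariski dense (Proposition~\ref{prop:examples}). Neither quasi-convexity nor malnormality is needed.

Let $\Fev<F$ be the subgroup of words of even length. Let $\Lambda$ be the commensurator of $F$ in $\Gamma$, that is, the group of all $\gamma\in\Gamma$ such that $F\cap\gamma F\gamma^{-1}$ has finite index in both $F$ and $\gamma F\gamma^{-1}$. Here is our main result.

\begin{thm*}
Let $F$ be proximal in $\Gamma$, let $M=P\rtimes\Gamma$ be any trace-preserving crossed product, and put $\widehat C=\{\omega_1^2\}'\cap M$. If $Q\subset M$ is amenable, or just amenable relative to $P$, and $Q\cap C$ is diffuse, then $Q\subset\widehat C$.

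Moreover $\widehat C\subset P\rtimes\Lambda$, and if $\Lambda=F$ then $\widehat C=C\vee P^{\Fev}$. In particular, if $\Lambda=F$ and $\Fev$ acts ergodically on $P$, then $Q\subset C$.
\end{thm*}

No smaller algebra can replace $\widehat C$, because each self-adjoint element of $\widehat C$ generates an abelian algebra together with $\omega_1^2$. Wen's theorem is the case $\Gamma=F$, $P=\mathbb C$. Its conclusion $Q\subset C$ now holds, for instance, in $L^\infty(X)\rtimes F$ for every weakly mixing action, and in $L(\mathbb Z^2\rtimes F)$ for every $F<SL_2(\mathbb Z)$. Without any assumption on the commensurator we obtain the following.

\begin{cor*}
Let $P$ be amenable. Suppose that $\Gamma$ is hyperbolic, or that $\Gamma$ is a discrete subgroup of $SL_d(\mathbb R)$ and $F$ is Zariski dense in $SL_d(\mathbb R)$. Then every diffuse subalgebra of $C$ has a unique maximal amenable extension in $P\rtimes\Gamma$, namely $\widehat C$.
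\end{cor*}

The theorem is false for general pairs $F<\Gamma$. We do not know whether proximality can be dropped when $\Lambda=F$; see Remark~\ref{rem:wreath}.

Instead of asymptotic orthogonality we use central states, an approach due to Boutonnet and Carderi \cite{BC}; see also Ozawa \cite{Oz}. After adjoining the functions on the boundary of $F$, the Laplacian becomes a multiple of the real part of an isometry. A state which is central for a diffuse subalgebra of $C$ must live on the unitary part of this isometry, and this confines it to two explicit representations. These are induced from the two boundary realizations of the principal series of $F$, familiar from Fig\`a-Talamanca--Picardello \cite{FP} and Kuhn--Steger \cite{KS}. We then study their intertwiners, in the spirit of Mackey's commensurator criterion \cite{Ma}.

\section*{Proof of the Theorem}
Subalgebras are unital, and inner products are linear in the first variable. We write $\hat x$ for the image of $x\in M$ in $L^2(M)$, and $R_x$ for right multiplication by $x$. A state $\varphi$ on an algebra containing $Q$ is \textit{$Q$-central} if $\varphi(v^*\,\cdot\,v)=\varphi$ for all unitaries $v\in Q$. Following \cite{OP}, $Q\subset M$ is \textit{amenable relative to $P$} if $\tau$ extends to a $Q$-central state on the basic construction $\langle M,e_P\rangle$. This is automatic when $Q$ is amenable.

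We start with a general way of locating $Q$ from one of its central states.

\begin{prop}\label{prop:reduction}
Let $(M,\tau)$ be a tracial von Neumann algebra contained in a C$^*$-algebra $\mathcal D$. Let $M_0\subset M$ be a weakly dense $*$-subalgebra, and let $\mathcal B$ be a C$^*$-algebra with $M_0\subset\mathcal B\subset\mathcal D$. Let $\pi_+,\pi_-$ be representations of $\mathcal B$ on $L^2(M)$ in which $M_0$ acts by left multiplication. Call $t\in M$ an intertwiner if, for some signs $\eps,\eps'$, we have $R_t\pi_{\eps'}(T)=\pi_\eps(T)R_t$ for all $T\in\mathcal B$.

Let $Q\subset M$ be a von Neumann subalgebra. Suppose that $\tau$ extends to a $Q$-central state $\varphi$ on $\mathcal D$, and that for some $a_+,a_-\in L^2(M)$,
\begin{equation}\label{eq:form}
\varphi(T)=\ip{\pi_+(T)\hat1}{a_+}+\ip{\pi_-(T)\hat1}{a_-},\qquad T\in\mathcal B.
\end{equation}
Then $Q$ is contained in the von Neumann algebra $D$ generated by the intertwiners.
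\end{prop}

\begin{proof}
Put $\pi=\pi_+\oplus\pi_-$, $\Omega=\hat1\oplus\hat1$ and $\mathcal N=\pi(\mathcal B)''$, so that $M\subset\mathcal N$ acts diagonally. The normal functional $\psi=\ip{\,\cdot\,\Omega}{a_+\oplus a_-}$ on $\mathcal N$ satisfies $\psi\circ\pi=\varphi|_{\mathcal B}$. By Kaplansky's density theorem it is a state, and $\psi|_M=\tau$.

For $T\in\mathcal B$ and $x\in M_0$ we have $\psi(x^*\pi(T)x)=\varphi(x^*Tx)$. Both sides are $\norm{\cdot}_2$-continuous in $x$, so this holds for all $x\in M$. Hence $\psi$ is $Q$-central, and its support $e\in\mathcal N$ commutes with $Q$.

The projection $e_0$ onto $\overline{\mathcal N'\Omega}$ lies in $\mathcal N$ and fixes $\Omega$. Thus $\psi(e_0)=1$, and $e\leq e_0$. Elements of $\mathcal N'$ are $2\times2$ matrices of right multiplications by intertwiners, so the range of $e$ is contained in $L^2(D)\oplus L^2(D)$.

Write $\psi=\sum_j\ip{\,\cdot\,\zeta_j}{\zeta_j}$. Each $\zeta_j$ is in the range of $e$, and so is $x\zeta_j$ for $x\in Q$. Therefore $(x-E_D(x))\zeta_j$ belongs to $L^2(D)\oplus L^2(D)$. It is also orthogonal to this space, so it vanishes. Summing over $j$ gives $\norm{x-E_D(x)}_2^2=0$.
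\end{proof}

The rest of the proof consists of constructing $\pi_\pm$, establishing \eqref{eq:form}, and studying the intertwiners.

Put $K=2N-1$ and $S=S_1$. Let $\partial F$ be the compact space of infinite reduced words $\alpha=\alpha_1\alpha_2\cdots$, and write $\alpha|_n=\alpha_1\cdots\alpha_n$. For $w\in F$, let $p_w\in C(\partial F)$ be the indicator function of the words beginning with $w$. Let $\nu$ be the probability measure with $\nu(p_w)=1/|S_n|$ for $w\in S_n$.

Fix a space $Y$ as in the definition of proximality, and a point $y_0\in Y$. Let $A$ be the C$^*$-algebra of bounded uniformly continuous functions on $Y$. We view $C(\partial F)\otimes A$ as an algebra of functions on $\partial F\times Y$, on which $F$ acts diagonally. For any function $\phi$ and group element $g$ we write $\phi^g=\phi(g\,\cdot)$.

By a \textit{module} we mean a Hilbert space $H$ with a unitary representation $g\mapsto u_g$ of $F$ and a unital representation of $C(\partial F)\otimes A$, such that $u_g^*\phi u_g=\phi^g$. On any module, define
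\[V=K^{-1/2}\sum_{s\in S}p_su_s.\]
We also need the unital positive map on $C(\partial F)\otimes A$ given by
\[(L\phi)(\alpha,y)=\frac1K\sum_{s\in S,\ s\neq\alpha_1^{-1}}\phi(s\alpha,sy).\]

\begin{lem}\label{lem:V}
The operator $V$ is an isometry, and the following identities hold.\\
(1) $p_su_s=\sqrt K\,p_sV$ and $(1-p_s)u_s=\sqrt K\,V^*p_{s^{-1}}$ for $s\in S$. Hence $\omega_1=\sqrt K(V+V^*)$.\\
(2) $V^n=K^{-n/2}\sum_{w\in S_n}p_wu_w$ and $V^{*n}\phi V^n=L^n\phi$.\\
(3) $p_s(KV^2-1)=\sqrt K\,u_sV-1$ for $s\in S$.
\end{lem}

\begin{proof}
The $p_s$ are orthogonal projections with sum $1$, and $u_s^*p_su_s=1-p_{s^{-1}}$. Thus
\[V^*\phi V=K^{-1}\sum_s(1-p_{s^{-1}})\phi^s=L\phi,\]
and in particular $V^*V=1$. The first identity in (1) is clear, and the second is the adjoint of the first one for $s^{-1}$. A product $p_{s_1}u_{s_1}\cdots p_{s_n}u_{s_n}$ equals $p_wu_w$ if $w=s_1\cdots s_n$ is reduced, and is zero otherwise. This gives (2). Finally,
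\[Kp_sV^2=\sqrt K\,u_s(1-p_{s^{-1}})V=\sqrt K\,u_sV-u_sp_{s^{-1}}u_s^*=\sqrt K\,u_sV-(1-p_s).\qedhere\]
\end{proof}

So in every module the spectrum of $\omega_1$ lies in $I=[-2\sqrt K,2\sqrt K]$, and we can form the unitary
\[z=\exp\Big(i\arccos\frac{\omega_1}{2\sqrt K}\Big),\]
a continuous function of $\omega_1$. The same formula defines $z\in C$, since by Kesten \cite{Ke} the distribution of $\omega_1$ under $\tau$ is equivalent to Lebesgue measure on $I$.

Let $H=H^u\oplus H^{sh}$ be the Wold decomposition of $V$. The \textit{unitary part} is $H^u=\bigcap_nV^nH$, and the \textit{shift part} $H^{sh}$ consists of the vectors $\eta$ with $V^{*n}\eta\to0$. Both reduce $V$ and $z$. Put
\[E_k=1-V^kV^{*k},\qquad H^\pm=\{\eta\in H^u:V\eta=z^{\pm1}\eta\}.\]
By the spectral theorem for $V|_{H^u}$, the spaces $H^\pm$ reduce $V$ and $z$, and $H^u=H^++H^-$.

\begin{lem}\label{lem:shift}
Let $H$ be a module.\\
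(1) If Borel functions $g_n:I\to\mathbb T$ tend to $0$ weak$^*$ in $L^\infty(I)$, then $\norm{E_kg_n(\omega_1)\eta}\to0$ for all $k$ and all $\eta\in H$. In particular $\norm{E_kz^{\pm n}\eta}\to0$.\\
(2) If $\eta\in H^{sh}$, then $\norm{(V-z^{\pm1})z^{\pm n}\eta}\to0$ as $n\to\infty$.\\
(3) The positive operator $\operatorname{Im}z$ is injective on $H^{sh}$.
\end{lem}

\begin{proof}
Since $E_k$ vanishes on $H^u$, we may assume that $H=H^{sh}$. Identify $H$ with the space of functions $\eta\in L^2(\mathbb T;\ker V^*)$ with $\eta(\lambda^{-1})=-\eta(\lambda)$, by sending $V^jv$ to $2^{-1/2}(\lambda^{j+1}-\lambda^{-j-1})v$ for $v\in\ker V^*$. Then $V+V^*$ is multiplication by $\lambda+\lambda^{-1}$. So $z$ is multiplication by $\lambda$ on the upper half circle, and by $\lambda^{-1}$ on the lower one. This gives (3).

The projection $E_k$ retains finitely many Fourier coefficients. If $\eta$ takes values in a finite-dimensional space, each Fourier coefficient of $g_n(\omega_1)\eta$ tends to $0$ in norm. Such $\eta$ are dense, which proves (1).

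We have $V=\lambda\Pi_++\lambda^{-1}\Pi_-$, where $\Pi_+$ and $\Pi_-$ project onto the positive and negative frequencies. Let $\eta_1,\eta_2$ be the restrictions of $\eta$ to the upper and lower half circles, so that $z^n\eta=\lambda^n\eta_1+\lambda^{-n}\eta_2$. As $n\to+\infty$, we have $(1-\Pi_+)\lambda^n\eta_1\to0$ and $(1-\Pi_-)\lambda^{-n}\eta_2\to0$, so $Vz^n\eta-z^{n+1}\eta\to0$. As $n\to-\infty$, the roles of $\Pi_+$ and $\Pi_-$ are exchanged, and $Vz^n\eta-z^{n-1}\eta\to0$.
\end{proof}

Proximality enters in the next two lemmas. The first says that on $H^\pm$, the action of $A$ is determined by the action of $F$.

\begin{lem}\label{lem:perfect}
(1) There is a state $m$ on $C(\partial F)\otimes A$, equal to $\nu$ on $C(\partial F)$, such that $L^n\phi\to m(\phi)1$ uniformly for every $\phi$.\\
(2) For each $f\in A$ there are finite sums $y_n^\pm(f)=\sum_{g\in F}u_gc_g(\omega_1)$, with $c_g\in C(I)$, such that in every module
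\[f\eta=\lim_ny_n^\pm(f)\eta,\qquad\eta\in H^\pm.\]
\end{lem}

\begin{proof}
For $f\in A$ put $f_n=\sum_{w\in S_n}f(wy_0)p_w\in C(\partial F)$. Since $f$ is bounded and uniformly continuous and $\kappa_n\to0$,
\begin{equation}\label{eq:fn}
\delta_n^2:=\norm{L^n|f-f_n|^2}\leq\sup_{y\in Y}K^{-n}\sum_{w\in S_n}|f(wy)-f(wy_0)|^2\longrightarrow0.
\end{equation}

(1) If $s\in S$ and $ws$ is reduced, then
\[L^{|w|}p_{ws}=K^{-|w|}p_s,\qquad L\big(p_s-\tfrac1{K+1}\big)=-K^{-1}\big(p_{s^{-1}}-\tfrac1{K+1}\big).\]
Hence $L^n\psi\to\nu(\psi)$ uniformly for all $\psi\in C(\partial F)$. By the Cauchy--Schwarz inequality, $\norm{L^n(\psi f)-L^n(\psi f_k)}\leq\norm\psi\delta_k$ for $n\geq k$. So $L^n(\psi f)$ also converges uniformly to a constant, and (1) follows by linearity and density.

(2) Let $\eta\in H^\pm$. Since $\eta\in V^nH$, Lemma~\ref{lem:V}(2) and \eqref{eq:fn} give $\norm{(f-f_n)\eta}\leq\delta_n\norm\eta$. If $ws$ is reduced, then $p_{ws}V^{|w|}=K^{-|w|/2}u_wp_s$. Together with Lemma~\ref{lem:V}(3), this yields
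\[p_{ws}\eta=K^{-|w|/2}u_w\big(\sqrt K\,u_sz^{\pm1}-1\big)\big(Kz^{\pm2}-1\big)^{-1}z^{\mp|w|}\eta.\]
Substituting these expressions into $f_n$ defines $y_n^\pm(f)$.
\end{proof}

The group $\Gamma$ acts on $Y$, but in general not on $\partial F$. We therefore need to recognize the unitary part without using $C(\partial F)$.

\begin{lem}\label{lem:detect}
Let $\eta,\eta',\eta''$ be vectors in three modules, such that
\[\ip{fu_g\eta}{\eta}=\ip{fu_g\eta'}{\eta'}+\ip{fu_g\eta''}{\eta''},\qquad f\in A,\ g\in F.\]
If $\eta$ lies in the unitary part of its module, then so does $\eta'$.
\end{lem}

\begin{proof}
We first show that $m|_A$ is not $F$-invariant. Suppose it is, and put $h(y)=m(d(\,\cdot\,,y))$. Then $h(wy_0)=m(d(w\,\cdot\,,wy_0))$, whose average over $w\in S_n$ is at most $\kappa_n$. So $\inf h=0$. Since $d(y,y')\leq h(y)+h(y')$, a minimizing sequence is Cauchy, and its limit $y$ satisfies $h(y)=0$. Then $m|_A$ is evaluation at $y$, so $y$ is fixed by $F$, a contradiction.

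Choose $f\in A$ and $s\in S$ with $m(f)\neq m(f^s)$, and put $c_1=m(p_sf)$ and $c_2=m(p_{s^{-1}}f^s)$. Since $m\circ L=m$, we have $Kc_1=m((1-p_{s^{-1}})f^s)$ and $Kc_2=m((1-p_s)f)$. Thus $m(f)=c_1+Kc_2$ and $m(f^s)=c_2+Kc_1$, so $c_1\neq c_2$. By Lemma~\ref{lem:V} and Lemma~\ref{lem:perfect}(1),
\[V^{*k}fu_sV^k=\sqrt K\big(L^k(p_sf)\,V+V^*L^k(p_{s^{-1}}f^s)\big)\longrightarrow\sqrt K(c_1V+c_2V^*)\]
in norm. Also $V^{*k}\omega_1V^k=\sqrt K(V+V^*)$. Hence the element
\[b=\frac{fu_s-c_2\omega_1}{\sqrt K(c_1-c_2)}\]
satisfies $\norm{V^{*k}(b-V)V^k}\to0$ in every module.

Let $\zeta=\zeta^u+\zeta^{sh}$ be a vector in any module. By Lemma~\ref{lem:shift}(1), $\ip{(b-V)z^{\pm n}\zeta}{z^{\pm n}\zeta}\to0$. Since $V$ commutes with $z$ on the unitary part, Lemma~\ref{lem:shift}(2) gives
\[\lim_{n\to\infty}\ip{(z^{-n}bz^n-z^nbz^{-n})\zeta}{\zeta}=2i\ip{(\operatorname{Im}z)\zeta^{sh}}{\zeta^{sh}}.\]
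The operator $z$ is a norm limit of the same polynomials in $\omega_1$ in all modules. So by hypothesis, the left side for $\eta$ is the sum of the left sides for $\eta'$ and $\eta''$. If $\eta^{sh}=0$, then Lemma~\ref{lem:shift}(3) forces $(\eta')^{sh}=0$.
\end{proof}

We now return to $M=P\rtimes\Gamma$. Let $M_0$ be the algebraic crossed product, and $\mathcal D=\langle M,e_P\rangle$. The algebra $\mathcal D$ contains $\ell^\infty(\Gamma)$, acting by $\phi\,\widehat{xu_\gamma}=\phi(\gamma)\widehat{xu_\gamma}$ for $x\in P$, and this copy of $\ell^\infty(\Gamma)$ commutes with $P$. Choose a map $r:\Gamma\to\partial F$ which is equivariant for left multiplication by $F$. We send $\phi\in C(\partial F)\otimes A$ to the function $\gamma\mapsto\phi(r(\gamma),\gamma y_0)$. In this way every representation of $\mathcal D$ becomes a module.

Let $\mathcal B\subset\mathcal D$ be the C$^*$-algebra generated by $M_0$ and the image of $A$. Since $fu_\gamma=u_\gamma f^\gamma$ for all $f\in A$ and $\gamma\in\Gamma$, the elements $xf$ with $x\in M_0$, $f\in A$ span a dense $*$-subalgebra of $\mathcal B$.

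Let $\varphi_\pm$ be a weak$^*$ limit point of the vector states of $z^{\pm n}\hat1$ on $\mathcal D$, and let $(\mathcal K_\pm,\xi_\pm)$ be its GNS construction. As $\varphi_\pm|_M=\tau$, we can identify $\overline{M\xi_\pm}\subset\mathcal K_\pm$ with $L^2(M)$. For a coset $c\in\Gamma/F$, let $\mathcal H_c\subset L^2(M)$ be the closed span of $\{\widehat{xu_\gamma}:x\in P,\ \gamma\in c\}$.

\begin{lem}\label{lem:pi}
The subspace $L^2(M)\subset\mathcal K_\pm$ is invariant under $\mathcal B$. Let $\pi_\pm$ be the resulting representation. Then $\pi_\pm(A)$ preserves $\ell^2(F)$ and each $\mathcal H_c$. Moreover, for $t\in C'\cap M$, the vector $t\xi_\pm$ lies in $(\mathcal K_\pm)^\pm$, and $R_t$ commutes with $\pi_\pm(\mathcal B)$.
\end{lem}

\begin{proof}
In the defining representation of $\mathcal D$ we have $\|V^{*n}\widehat{xu_\gamma}\|=K^{-n/2}\norm x_2$ for $x\in P$, so that module equals its shift part. For $t\in C'\cap M$, the functional of $t\xi_\pm$ is a limit point of the functionals of the vectors $z^{\pm n}\hat t$. By Lemma~\ref{lem:shift}, it vanishes on each $E_k$ and on $|V-z^{\pm1}|^2$. Hence $t\xi_\pm\in(\mathcal K_\pm)^\pm$. Lemma~\ref{lem:perfect}(2) now gives
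\begin{equation}\label{eq:pi}
xf\,t\xi_\pm=\lim_nx\,y_n^\pm(f)\,t\xi_\pm,\qquad x\in M_0,\ f\in A.
\end{equation}
Take $t=1$. Since $y_n^\pm(f)\in L(F)$ and $fxu_\gamma=xu_\gamma f^\gamma$ for $x\in P$, we obtain all the invariance statements. For general $t$, \eqref{eq:pi} says that $\pi_\pm(T)R_t\hat1=R_t\pi_\pm(T)\hat1$ for $T\in\mathcal B$. As $\hat1$ is cyclic, $R_t$ commutes with $\pi_\pm(\mathcal B)$.
\end{proof}

The next proposition takes the place of the asymptotic orthogonality property of \cite{Po,We}.

\begin{prop}\label{prop:key}
Let $B\subset C$ be a diffuse von Neumann subalgebra. Then every $B$-central state $\varphi$ on $\mathcal D$ which extends $\tau$ has the form \eqref{eq:form} on $\mathcal B$.
\end{prop}

\begin{proof}
Let $(H,\xi)$ be the GNS construction of $\varphi$, and identify $\overline{M\xi}$ with $L^2(M)$. This subspace reduces $M$. Choose unitaries $v_n\in B$ tending weakly to $0$, and write $v_n=g_n(\omega_1)$ with $g_n:I\to\mathbb T$ Borel. Then $g_n\to0$ weak$^*$ in $L^\infty(I)$. The Borel functional calculus of $\omega_1$ on $H$ restricts to the one on $L^2(M)$, so $v_n\xi=g_n(\omega_1)\xi$. By centrality and Lemma~\ref{lem:shift}(1),
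\[\norm{E_k\xi}=\norm{E_kv_n\xi}\longrightarrow0\]
for every $k$. Hence $\xi\in H^u$.

Write $\xi=\xi^++\xi^-$ with $\xi^\pm\in H^\pm$. Let $\eta_\pm$ be the projection of $\xi^\pm$ onto $L^2(M)$, and put $a_\pm=J\eta_\pm$, where $J\hat x=\widehat{x^*}$. Then $\ip{y\xi^\pm}{\xi}=\ip{\hat y}{a_\pm}$ for all $y\in M$. For $x\in M_0$ and $f\in A$, Lemma~\ref{lem:perfect}(2) and \eqref{eq:pi} give
\[\varphi(xf)=\sum_\pm\lim_n\ip{x\,y_n^\pm(f)\xi^\pm}{\xi}=\sum_\pm\ip{\pi_\pm(xf)\hat1}{a_\pm}.\]
These elements span a dense subspace of $\mathcal B$.
\end{proof}

To study the intertwiners we use Guivarc'h's mean ergodic theorem \cite{Gu}: if $\sigma$ is a unitary representation of $F$ without non-zero $\Fev$-invariant vectors, then $|S_n|^{-1}\sum_{w\in S_n}\sigma(w)\to0$ strongly. We need it also in the following form, which involves a Markov operator like the one used by Bufetov \cite{Bu}.

\begin{lem}\label{lem:ergodic}
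Let $\sigma$ be a unitary representation of $F$ on $\mathcal E$, and let $\mathcal E_0$ be the space of $\Fev$-invariant vectors. Define a contraction on $L^2(\partial F,\nu;\mathcal E)$ by
\[(L_\sigma\Psi)(\alpha)=\frac1K\sum_{s\neq\alpha_1^{-1}}\sigma(s^{-1})\Psi(s\alpha).\]
Then $L_\sigma^n\Psi\to0$ whenever $\Psi$ is orthogonal to the constant functions with values in $\mathcal E_0$. On those constant functions, $L_\sigma$ acts as a self-adjoint unitary.
\end{lem}

\begin{proof}
The space $\mathcal E_0$ is $F$-invariant, and all $\sigma(s)$, $s\in S$, restrict to the same self-adjoint unitary $\chi$ on it. So $L_\sigma=L\otimes\chi$ on $\mathcal E_0$-valued functions, and Lemma~\ref{lem:perfect}(1) applies to these. We may therefore assume that $\mathcal E_0=0$.

Let $\Sigma_n=K^{-n}\sum_{w\in S_n}\sigma(w)$. Let $\Sigma_n^s$ be the part of this sum where $w$ begins with $s$, and $\Sigma_n^{s,t}$ the part where $w$ begins with $s$ and ends with $t$. These operators are uniformly bounded, $\Sigma_n\to0$ strongly, and for $n\geq2$,
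\[K\Sigma_n^s=\sigma(s)\big(\Sigma_{n-1}-\Sigma_{n-1}^{s^{-1}}\big),\qquad K\Sigma_n^{s,t}=\big(\Sigma^s_{n-1}-\Sigma_{n-1}^{s,t^{-1}}\big)\sigma(t).\]
By the first identity, the number $\theta=\sup_{\norm v\leq1}\max_s\limsup_n\norm{\Sigma_n^sv}$ satisfies $K\theta\leq\theta$, so it is zero. In the same way, the second identity then shows that $\Sigma_n^{s,t}\to0$ strongly. Therefore
\[L_\sigma^n(p_s\otimes v)(\alpha)=\sum_{t\neq\alpha_1}\Sigma_n^{t,s^{-1}}v\longrightarrow0\]
uniformly in $\alpha$. Finally, $L_\sigma^{|w|}(p_{ws}\otimes v)=K^{-|w|}p_s\otimes\sigma(w^{-1})v$ when $ws$ is reduced, and the functions $p_{ws}\otimes v$ span a dense subspace.
\end{proof}

\begin{lem}\label{lem:step1}
Every intertwiner belongs to $P\rtimes\Lambda$.
\end{lem}

\begin{proof}
Suppose that $R_t\pi_{\eps'}=\pi_\eps R_t$ and $\norm t\leq1$. Make $\mathcal K_\eps\otimes\ell^2(\Gamma/F)$ into a module by letting $F$ act diagonally and the functions act on the first factor. Define an isometry
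\[W:L^2(M)\to\mathcal K_\eps\otimes\ell^2(\Gamma/F),\qquad W\eta=\eta\otimes\delta_c\quad\text{for }\eta\in\mathcal H_c.\]
By Lemma~\ref{lem:pi}, $W\pi_\eps(fu_g)=fu_gW$ for $f\in A$ and $g\in F$. Since $R_t^*R_t$ commutes with $\pi_{\eps'}(\mathcal B)$, the three vectors
\[\xi_{\eps'},\qquad W\hat t,\qquad(1-R_t^*R_t)^{1/2}\hat1\in L^2(M)\subset\mathcal K_{\eps'}\]
satisfy the hypothesis of Lemma~\ref{lem:detect}. So $W\hat t$ lies in the unitary part.

Let $c\in\Gamma/F$ have an infinite $F$-orbit, and let $\eta\in\mathcal K_\eps$. We have
\[V^{*n}(\eta\otimes\delta_c)=K^{-n/2}\sum_{w\in S_n}u_w^*p_w\eta\otimes\delta_{w^{-1}c}.\]
Group the terms according to $w^{-1}c$ and apply the Cauchy--Schwarz inequality. Since $\sum_{w\in S_n}\norm{p_w\eta}^2=\norm\eta^2$, we get
\[\norm{V^{*n}(\eta\otimes\delta_c)}^2\leq K^{-n}\max_{c'}\big|\{w\in S_n:w^{-1}c=c'\}\big|\,\norm\eta^2\leq\Big\|K^{-n}\sum_{w\in S_n}\delta_{wc}\Big\|_2\norm\eta^2.\]
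This tends to $0$ by Guivarc'h's theorem for $\ell^2(Fc)$. So $\mathcal K_\eps\otimes\delta_c$ lies in the shift part, and $\hat t$ is orthogonal to $\mathcal H_c$.

Thus $t$ is supported on those $\gamma$ for which $F\cap\gamma F\gamma^{-1}$ has finite index in $F$. The same is true of the intertwiner $t^*$, so $t$ is supported on $\Lambda$.
\end{proof}

For $\gamma\in\Lambda$, conjugation by $\gamma$ is an isomorphism between finite index subgroups of $F$, so it induces a homeomorphism of $\partial F$. This extends the action of $F$ on $\partial F$ to $\Lambda$. The extended action shows that $F$ is proximal in $\Lambda$: for $y\in\partial F$ and $k<n$, the word $wy$ begins with the first $n-k$ letters of $w$ for all but a proportion at most $K^{-k}$ of the words $w\in S_n$.

\begin{lem}\label{lem:step2}
Suppose that $\Gamma=\Lambda$, and take $Y=\partial F$ and $r(\gamma)=\gamma y_0$. Then every intertwiner commutes with $\omega_1^2$. If $\Gamma=F$, every intertwiner belongs to $C\vee P^{\Fev}$.
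\end{lem}

\begin{proof}
The images of $A$ and $C(\partial F)$ in $\mathcal D$ now coincide, so $V\in\mathcal B$. Fix a sign $\eps$, and let $H$ be the module $L^2(M)$ given by $\pi_\eps$. If $R_t\pi_{\eps'}=\pi_\eps R_t$, then $\hat t=R_t\hat1\in H^u$. So it is enough to describe $H^u$.

For $\eta,\eta'\in H^u$ and $\psi\in C(\partial F)$ we have $\ip{\psi\eta}{\eta'}=\ip{(L^n\psi)V^{*n}\eta}{V^{*n}\eta'}$. Letting $n\to\infty$,
\begin{equation}\label{eq:nu}
\ip{\psi\eta}{\eta'}=\nu(\psi)\ip{\eta}{\eta'}.
\end{equation}
By Lemma~\ref{lem:pi}, $L^2(C)\subset H^\eps$. Hence $U(\psi\otimes\hat x)=\pi_\eps(\psi)\hat x$, for $x\in C$, defines an isometry
\[U:L^2(\partial F,\nu;L^2(C))\to\ell^2(F).\]
It commutes with $C(\partial F)$ and, again by Lemma~\ref{lem:pi}, with the right action of $C$.

Choose a self-adjoint $a\in C$ with $K^{ia}=z^\eps$. For $\gamma\in\Gamma$, let $D_\gamma$ be the density of the part of $\gamma_*\nu$ which is absolutely continuous with respect to $\nu$. For $\Psi\in L^2(\partial F,\nu;L^2(C))$ put
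\[(\gamma\star\Psi)(\alpha)=D_\gamma(\alpha)^{\frac12+ia}\,\Psi(\gamma^{-1}\alpha),\]
read as $0$ where $D_\gamma$ vanishes. Elements $g\in F$ preserve the class of $\nu$, so the chain rule gives
\begin{equation}\label{eq:chain}
(\gamma g)\star\Psi=\gamma\star(g\star\Psi),\qquad(g\gamma)\star\Psi=g\star(\gamma\star\Psi).
\end{equation}
Let $g,w\in F$ with $|w|>|g|$, and put $k=|gw|-|w|$. Then $u_gp_wu_g^*=p_{gw}$, and $D_g=K^k$ on the support of $p_{gw}$. Lemma~\ref{lem:V}(2) gives $u_gp_wV^{|w|}=K^{k/2}p_{gw}V^{|gw|}$, so
\[u_gp_w\eta=K^{k/2}p_{gw}z^{\eps k}\eta,\qquad\eta\in L^2(C).\]
It follows that $u_gU\Psi=U(g\star\Psi)$ for all $\Psi$. In particular $U$ is onto.

Let $\sigma$ be the natural representation of $F$ on $\mathcal E=L^2(P)\otimes\ell^2(\Gamma/F)$. Consider the module $\widetilde H=\mathcal E\otimes L^2(\partial F,\nu;L^2(C))$, in which $g\in F$ acts by $\sigma(g)\otimes(g\star\cdot)$ and functions act by multiplication. Define $X:H\to\widetilde H$ by
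\[X(xu_\gamma U\Psi)=\hat x\otimes\delta_{\gamma F}\otimes(\gamma\star\Psi),\qquad x\in P,\ \gamma\in\Gamma.\]
By \eqref{eq:chain}, this does not depend on the representative of $\gamma F$. It is a contraction which commutes with $F$, with $C(\partial F)$ and with the right action of $C$.

As a representation of $C(\partial F)$, the space $\mathcal H_{\gamma F}$ is a multiple of $L^2(\partial F,\gamma_*\nu)$, and $X$ discards only the part which is singular with respect to $\nu$. By \eqref{eq:nu}, vectors in $H^u$ have no such part. So $X$ maps $H^u$ isometrically into $\widetilde H^u$.

We have $D_{s^{-1}}(\alpha)=K^{-1}$ when $\alpha_1\neq s^{-1}$. Hence, writing $\widetilde H=L^2(\partial F,\nu;\mathcal E)\otimes L^2(C)$,
\[V^*=L_\sigma\otimes z^{-\eps}\quad\text{on }\widetilde H.\]
By Lemma~\ref{lem:ergodic}, $\widetilde H^u$ is the space $\mathcal E_0\otimes L^2(C)$ of constant functions, and there $V=\chi\otimes z^\eps$ for a self-adjoint unitary $\chi$. So on $\widetilde H^u$, the operator $\omega_1^2=K(V+V^*)^2$ agrees with the right action of $K(z+z^*)^2=\omega_1^2$.

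For $\eta\in H^u$, the vector $\omega_1^2\eta-\eta\omega_1^2$ therefore lies in $H^u\cap\ker X$, and it is zero. This proves the first assertion. If $\Gamma=F$, then $X$ is unitary, $\mathcal E_0=L^2(P^{\Fev})$, and $X^{-1}$ sends the constant function $\hat x\otimes\hat y$ to $\widehat{xy}$ for $x\in P$, $y\in C$. Hence $H^u\subset L^2(C\vee P^{\Fev})$.
\end{proof}

\begin{thm}\label{thm:main}
Let $F$ be proximal in $\Gamma$ and $M=P\rtimes\Gamma$. If $Q\subset M$ is amenable relative to $P$ and $Q\cap C$ is diffuse, then $Q\subset\widehat C$. Moreover $\widehat C\subset P\rtimes\Lambda$, and $\widehat C=C\vee P^{\Fev}$ if $\Lambda=F$.
\end{thm}

\begin{proof}
Propositions~\ref{prop:reduction} and~\ref{prop:key} and Lemma~\ref{lem:step1} show that $Q\subset M_1:=P\rtimes\Lambda$. Decompose $L^2(M)=\bigoplus_\gamma L^2(M_1)u_\gamma$, with $\gamma$ running through representatives of $\Lambda\backslash\Gamma$. The diagonal action embeds $\langle M_1,e_P\rangle$ unitally in $\langle M,e_P\rangle$, extending the inclusion of $M_1$. So $Q$ is amenable relative to $P$ inside $M_1$.

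Apply Propositions~\ref{prop:reduction} and~\ref{prop:key} again, now to $\Lambda$ acting on $Y=\partial F$. By Lemma~\ref{lem:step2}, $Q$ commutes with $\omega_1^2$, and $Q\subset C\vee P^{\Fev}$ if $\Lambda=F$.

For self-adjoint $x\in\widehat C$, all this applies to the abelian algebra $Q=\{x,\omega_1^2\}''$. Hence $\widehat C\subset P\rtimes\Lambda$, and $\widehat C\subset C\vee P^{\Fev}$ if $\Lambda=F$. The reverse inclusion holds because $\omega_1^2$ is supported on $\Fev$.
\end{proof}

We next verify proximality in the examples of the introduction. The simple random walk on $F$ converges almost surely to a point $\alpha\in\partial F$ with law $\nu$, and it passes through every prefix $\alpha|_n$. So almost sure convergence results for the walk also hold for the sequence $(\alpha|_n)_n$, for $\nu$-almost every $\alpha$. Note that $(\alpha|_n)^{-1}$ is uniformly distributed on $S_n$.

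\begin{prop}\label{prop:examples}
The subgroup $F$ is proximal in $\Gamma$ in each of the following cases.\\
(1) $\Gamma$ acts by isometries on a separable geodesic Gromov hyperbolic space $Z$, and $F$ contains two loxodromic elements with disjoint fixed point sets. Here $Y=\partial Z$.\\
(2) There is a representation $\rho:\Gamma\to GL_d(\mathbb R)$, $d\geq2$, such that $\rho(F)$ is strongly irreducible and the closure of $\mathbb R\rho(F)$ contains a matrix of rank one. Here $Y=\mathbb P(\mathbb R^d)$.
\end{prop}

\begin{proof}
(1) Fix $o\in Z$ and give $\partial Z$ a visual metric. It is bounded and complete, $\Gamma$ acts by Lipschitz maps, and $F$ has no fixed point. By Maher--Tiozzo \cite[Theorem 1.1]{MT}, the image of the random walk in $Z$ converges almost surely to a point of $\partial Z$, whose law has no atoms. So $x_n=\alpha|_no$ converges to a point $\beta(\alpha)$ for almost every $\alpha$, and $\beta_*\nu$ has no atoms. For $w=(\alpha|_n)^{-1}$, the Gromov products satisfy
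\[(wy|wy')_o=(y|y')_{x_n}\geq d_Z(o,x_n)-(x_n|y)_o-(x_n|y')_o-c,\]
where $c$ depends only on $Z$.

Let $\delta>0$. Since $\beta_*\nu$ has no atoms, small balls have uniformly small measure. So there is $R$ such that $\nu\{\alpha:(\beta(\alpha)|y)_o\geq R-c\}<\delta$ for all $y$. For large $n$ we also have $(x_n|\beta(\alpha))_o\geq R$ outside a set of measure $\delta$. By hyperbolicity, $(x_n|y)_o$ and $(x_n|y')_o$ are then smaller than $R$ outside a set of measure $3\delta$. Since $d_Z(o,x_n)\to\infty$ almost everywhere, we get $\kappa_n\to0$.

(2) There is no fixed point, by irreducibility. The representation $\rho^*(g)=\rho(g^{-1})^T$ satisfies the same hypotheses as $\rho$. Furstenberg's theorem on random matrix products \cite[Theorem III.3.1]{BL} gives, for almost every $\alpha$, a line $\beta(\alpha)$ which is the range of every limit point of $\rho^*(\alpha|_n)/\norm{\rho^*(\alpha|_n)}$. It also says that any fixed line is almost surely not orthogonal to $\beta(\alpha)$. So for $w_n=(\alpha|_n)^{-1}$, every limit point of $\rho(w_n)/\norm{\rho(w_n)}$ has rank one and kernel $\beta(\alpha)^\perp$.

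Suppose that $n_k\to\infty$, $y_k\to y$ and $y_k'\to y'$. Almost surely neither $y$ nor $y'$ lies in $\beta(\alpha)^\perp$, and then $d(w_{n_k}y_k,w_{n_k}y'_k)\to0$. Compactness of $Y$ and dominated convergence give $\kappa_n\to0$.
\end{proof}

In general $\widehat C$ need not be amenable; take $\Gamma=F\times F$, with $F$ as the first factor. It is amenable when both $P$ and the action on $Y$ are.

\begin{thm}\label{thm:unique}
Suppose that $P$ is amenable, and that proximality of $F$ is witnessed by a topologically amenable action of $\Gamma$ on a compact space $Y$. Then $\widehat C$ is the unique maximal amenable extension in $M$ of every diffuse subalgebra of $C$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we only have to show that $\widehat C$ is amenable. Taking commutants on $L^2(M)$, put $\mathcal R=P'\cap\pi_+(A)'$. The algebra $P'$ is injective and contains the abelian algebra $\pi_+(A)$. Averaging over the unitary group of $A$ shows that $\mathcal R$ is injective. The unitaries $u_\gamma$ normalize $\mathcal R$, and $\pi_+(A)$ lies in its center.

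Amenability of the action provides finitely supported partitions of unity $(f_{i,\gamma})_{\gamma\in\Gamma}$ in $A=C(Y)$, such that $\sum_\gamma|f_{i,g\gamma}^g-f_{i,\gamma}|\to0$ uniformly for each $g\in\Gamma$; see \cite[Section 4.3]{BO}. Any point-ultraweak limit point of the maps
\[T\longmapsto\sum_\gamma\pi_+(f_{i,\gamma})\,u_\gamma Tu_\gamma^*\]
is a conditional expectation from $\mathcal R$ onto $\pi_+(\mathcal B)'$. So $\pi_+(\mathcal B)'\subset M'$ is a finite injective algebra. By Lemma~\ref{lem:pi} it contains $R_t$ for all $t\in C'\cap M$, so $C'\cap M$ is amenable.

Let $e=1_{(0,\infty)}(\omega_1)$. The corners $e\widehat Ce$ and $(1-e)\widehat C(1-e)$ commute with $\omega_1$, so they are corners of $C'\cap M$. Hence $\widehat C$ is amenable.
\end{proof}

\begin{proof}[Proof of the Corollary]
If $\Gamma$ is hyperbolic, take $Y=\partial\Gamma$ and use Proposition~\ref{prop:examples}(1). If $\Gamma<SL_d(\mathbb R)$, take for $Y$ the full flag variety, embedded in $\prod_{0<k<d}\mathbb P(\wedge^k\mathbb R^d)$. By Goldsheid--Margulis \cite{GM}, a Zariski dense subgroup satisfies the hypothesis of Proposition~\ref{prop:examples}(2) on each $\wedge^k\mathbb R^d$, so $Y$ witnesses proximality. In both cases the action is topologically amenable \cite[Sections 5.3 and 5.4]{BO}, and Theorem~\ref{thm:unique} applies.
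\end{proof}

\begin{rem}
The square of the Laplacian cannot be replaced by the Laplacian. Let every generator of $F$ act on $P=\mathbb C^2$ by the flip. Then $v=(1,-1)$ satisfies $v\omega_1v=-\omega_1$, so $C\vee P$ is amenable and does not commute with $\omega_1$. Theorem~\ref{thm:main} shows that, for ergodic actions of $F$, such a sign eigenvector is the only obstruction to maximal amenability of $C$ in $P\rtimes F$.
\end{rem}

\begin{rem}\label{rem:wreath}
Some hypothesis on $F<\Gamma$ is necessary. Let $\Gamma=(F\times F)\rtimes\mathbb Z/2\mathbb Z$, where the involution exchanges the factors, and regard $F$ as the first factor. The amenable subalgebra $(C\mathbin{\overline\otimes}C)\rtimes\mathbb Z/2\mathbb Z$ of $L(\Gamma)$ contains $C$. It does not commute with $\omega_1^2$, and it is not contained in $L(\Lambda)=L(F\times F)$. This example relies on a large commensurator. It remains open whether $C$ contains every amenable subalgebra of $L(\Gamma)$ which meets it diffusely, for every group $\Gamma$ in which $F$ is its own commensurator.
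\end{rem}

\small
\begin{thebibliography}{99}
\bibitem{ACFI} J. F. Ariza Mejia, I. Chifan, A. Fern\'andez Quero and A. Ioana. Amenable absorption in von Neumann algebras of hyperbolic groups. arXiv:2606.10105.
\bibitem{BeC} S. Belinschi and M. Capitaine. Strong convergence of tensor products of independent G.U.E. matrices. arXiv:2205.07695.
\bibitem{BoC} C. Bordenave and B. Collins. Norm of matrix-valued polynomials in random unitaries and permutations. arXiv:2304.05714.
\bibitem{BL} P. Bougerol and J. Lacroix. \textit{Products of random matrices with applications to Schr\"odinger operators}. Birkh\"auser, 1985.
\bibitem{BC} R. Boutonnet and A. Carderi. Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups. \textit{Geom. Funct. Anal.} 25, 2015.
\bibitem{BH} R. Boutonnet and C. Houdayer. Amenable absorption in amalgamated free product von Neumann algebras. \textit{Kyoto J. Math.} 58, 2018.
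\bibitem{BO} N. P. Brown and N. Ozawa. \textit{C$^*$-algebras and finite-dimensional approximations}. Amer. Math. Soc., 2008.
\bibitem{Bu} A. I. Bufetov. Convergence of spherical averages for actions of free groups. \textit{Ann. of Math.} 155, 2002.
\bibitem{CFRW} J. Cameron, J. Fang, M. Ravichandran and S. White. The radial masa in a free group factor is maximal injective. \textit{J. Lond. Math. Soc.} 82, 2010.
\bibitem{FP} A. Fig\`a-Talamanca and M. A. Picardello. \textit{Harmonic analysis on free groups}. Marcel Dekker, 1983.
\bibitem{Fu} H. Furstenberg. Boundary theory and stochastic processes on homogeneous spaces. \textit{Proc. Sympos. Pure Math.} 26, 1973.
\bibitem{GM} I. Ya. Goldsheid and G. A. Margulis. Lyapunov indices of a product of random matrices. \textit{Russian Math. Surveys} 44, 1989.
\bibitem{Gu} Y. Guivarc'h. G\'en\'eralisation d'un th\'eor\`eme de von Neumann. \textit{C. R. Acad. Sci. Paris} 268, 1969.
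\bibitem{Ha} B. Hayes. A random matrix approach to the Peterson--Thom conjecture. \textit{Indiana Univ. Math. J.} 71, 2022.
\bibitem{Ho} C. Houdayer. Gamma stability in free product von Neumann algebras. \textit{Comm. Math. Phys.} 336, 2015.
\bibitem{Ke} H. Kesten. Symmetric random walks on groups. \textit{Trans. Amer. Math. Soc.} 92, 1959.
\bibitem{KS} M. G. Kuhn and T. Steger. Monotony of certain free group representations. \textit{J. Funct. Anal.} 179, 2001.
\bibitem{Ma} G. W. Mackey. On induced representations of groups. \textit{Amer. J. Math.} 73, 1951.
\bibitem{MT} J. Maher and G. Tiozzo. Random walks on weakly hyperbolic groups. \textit{J. Reine Angew. Math.} 742, 2018.
\bibitem{Oz} N. Ozawa. A remark on amenable von Neumann subalgebras in a tracial free product. \textit{Proc. Japan Acad. Ser. A} 91, 2015.
\bibitem{OP} N. Ozawa and S. Popa. On a class of II$_1$ factors with at most one Cartan subalgebra. \textit{Ann. of Math.} 172, 2010.
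\bibitem{PT} J. Peterson and A. Thom. Group cocycles and the ring of affiliated operators. \textit{Invent. Math.} 185, 2011.
\bibitem{Po} S. Popa. Maximal injective subalgebras in factors associated with free groups. \textit{Adv. Math.} 50, 1983.
\bibitem{Py} T. Pytlik. Radial functions on free groups and a decomposition of the regular representation into irreducible components. \textit{J. Reine Angew. Math.} 326, 1981.
\bibitem{Sh} D. Shlyakhtenko. On the isomorphism of semicircular algebras: free complementation in free group factors. arXiv:2610.19590, second version.
\bibitem{We} C. Wen. Maximal amenability and disjointness for the radial masa. \textit{J. Funct. Anal.} 270, 2016. arXiv:1505.00302.
\end{thebibliography}

\end{document}
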